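\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\wick}[1]{{:}#1{:}}

\begin{document}

\title{The ground state of a mean field Bose gas in a box.\\
A short proof of Pizzo's convergent expansion.}
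\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ bosons in a periodic box of fixed size, in the mean field
regime. The pair potential is of positive type and has finitely many Fourier
components. Assuming that these components are large compared with the
corresponding kinetic energies, Pizzo constructed the ground state by a
sequence of Feshbach flows and expanded it in the bare operators. We give a
short, self-contained proof of his theorem and of the expansion. It rests on a
resolvent identity and a completion of squares. The assumption on the strength
of the potential is not needed, and the logarithmic error terms are replaced by
$\mathcal O(N^{-1/2})$.
\end{abstract}

\noindent\textbf{Summary of contents}
\begin{itemize}
\item Section \ref{s1} discusses earlier work and introduces the Hamiltonians.
\item Section \ref{s2} collects what we need about the exactly solvable
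quadratic Hamiltonian.
\item Section \ref{s3} describes the Feshbach flows.
\item Section \ref{s4} proves a resolvent estimate and deduces from it the
construction of the ground state (Theorem \ref{main}) and its expansion
(Corollary \ref{expansion}).
\item The Appendix sums the perturbation series for one pair of modes.
\end{itemize}

\section{A Bose gas in a periodic box}\label{s1}

This paper concerns the ground state of $N$ spinless bosons in a periodic box
$\Lambda$ of side $L$, in dimension $d\ge1$. The box is fixed, the coupling
constant is the inverse density $|\Lambda|/N$, and $N$ is large.

Bogoliubov \cite{Bo} predicted that a quadratic Hamiltonian governs such a gas
at low energy. Seiringer \cite{Se} proved this for the eigenvalues, with error
$\mathcal O(N^{-1/2})$, by combining a priori moment bounds with an approximate,
number preserving Bogoliubov rotation; see \cite{GS} for trapped gases. Lewin,
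Nam, Serfaty and Solovej \cite{LNSS} treated a much larger class of models and
proved convergence of the eigenvectors, by localizing in the number of excited
particles. Higher order corrections were obtained by Nam and Napi\'orkowski
\cite{NN} and by Bo{\ss}mann, Petrat and Seiringer \cite{BPS}.

Pizzo \cite{Pi1,Pi2,Pi3} took a different route. He switches on the Fourier
components of the potential one pair at a time. For each pair he iterates the
Feshbach map (see \cite{BFS}) in the number of particles occupying the two
modes. The outcome, in Section 4.2 of \cite{Pi3}, is a convergent formula for
the ground state and an approximation of it, to any precision, by finite sums of
products of bare operators. His proof follows each step of the flows
quantitatively and uses the two preceding papers.

We prove these results in three steps, using no result of the papers just
quoted.
\begin{enumerate}
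\item The second resolvent identity, with the weights split unevenly, shows that
every Hamiltonian in the construction is within $\mathcal O(N^{-1/2})$ of a
quadratic one in norm resolvent sense. No localization, approximate
diagonalization or commutator estimate is required. The second moment bound on
the number of excited particles comes out as a consequence.
\item It follows that, on the orthogonal complement of the previous ground
state, each Hamiltonian stays a fixed amount above its own ground state energy.
This one inequality justifies all steps of the flow at once.
\item The expansion in bare operators reduces to a geometric series for two
oscillators.
\end{enumerate}

Several ingredients are borrowed. The flows and the auxiliary Hamiltonians are
Pizzo's. The lower bound obtained by writing the interaction as a sum of squares
is Onsager's, and is used in \cite{Se,Pi3}. The passage to the Fock space of
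excited particles is from \cite{LNSS}. The closest predecessor of step 1 is
\cite{BPS}, where the same two kinds of resolvent are compared. There the
convergence of the spectrum is an input, whereas here it is an output. For the
full Hamiltonian the rate $N^{-1/2}$ and the moment bound are known
\cite{Se,NN}. Our contribution is the short derivation and its application to
the flows.

\begin{definition}\label{pot}
Let $k_\bj:=2\pi\bj/L$ for $\bj\in\mathbb Z^d$. The pair potential is
\[
\phi(x)=\frac1{|\Lambda|}\Big(\phi_{\bz}+2\sum_{l=1}^M\phi_l\cos(k_{\bj_l}\cdot x)\Big),
\qquad \phi_l>0,
\]
where the modes $\pm\bj_1,\dots,\pm\bj_M$ are nonzero and distinct. We write
$k_l^2:=k_{\bj_l}^2$.
\end{definition}

In \cite{Pi3} the ratios $k_l^2/\phi_l$ must be small; other regimes are
mentioned as a possibility in \cite{Pi1}. Here the ratios are arbitrary. On the
space $\cF^N$ of symmetric functions in $L^2(\Lambda^N)$ we study
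\[
H:=-\sum_{i=1}^N\Delta_i+\frac{|\Lambda|}{N}\sum_{i<i'}\phi(x_i-x_{i'})
-\frac{N-1}{2}\,\phi_{\bz}.
\]

\subsection{The Hamiltonian $H$ and the auxiliary Hamiltonians}\label{s11}

Let $a_\bj$ annihilate a particle of momentum $k_\bj$, and set
\[
T:=\sum_\bj k_\bj^2a_\bj^*a_\bj,\qquad
\cN:=\sum_{\bj\ne\bz}a_\bj^*a_\bj,\qquad
n_l:=a_{\bj_l}^*a_{\bj_l}+a_{-\bj_l}^*a_{-\bj_l}.
\]
All the Hamiltonians of \cite{Pi3} that we need belong to one family.

\begin{definition}\label{adm}
Let $1\le m\le M$. An \emph{admissible Hamiltonian of order $m$} is an operator
on $\cF^N$ of the form
\[
K=T+\frac1N\sum_{l=1}^m\phi_l\,\wick{\rho_l^*\rho_l},\qquad
\rho_l:=\sum_{\bj\in J_l}a^*_{\bj+\bj_l}a_\bj,\qquad
\{\bz,-\bj_l\}\subset J_l\subset\mathbb Z^d.
\]
The normal ordered product is
$\wick{\rho_l^*\rho_l}=\rho_l^*\rho_l-\sum_{\bj\in J_l}a_\bj^*a_\bj$.
\end{definition}

The interaction is bounded for each $N$, so $K$ is self-adjoint on $D(T)$ and
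has compact resolvent. Three choices of the sets $J_l$ occur.
\begin{itemize}
\item $J_l=\mathbb Z^d$ gives the intermediate Hamiltonian $H_m$. In particular
$H_M=H$.
\item $J_l=\{\bz,-\bj_l\}$ gives the number preserving Bogoliubov Hamiltonian.
Its $l$-th interaction term plus $k_l^2n_l$ equals $\hat H_l^0+W_l+W_l^*$, where
the \emph{bare operators} are
\begin{equation}\label{bare}
\hat H_l^0:=\Big(k_l^2+\phi_l\frac{a_\bz^*a_\bz}{N}\Big)n_l,\qquad
W_l:=\frac{\phi_l}{N}\,a_\bz^*a_\bz^*a_{\bj_l}a_{-\bj_l}.
\end{equation}
We write $z_l$ for the ground state energy of $T$ plus this one interaction
term. After relabelling the pairs, that operator is admissible of order $1$. We
write $V_l$ for the $l$-th interaction term of $H$ minus the $l$-th Bogoliubov
interaction term.
\item Let $S=\{\pm\bj_{m+1},\dots,\pm\bj_{m+t}\}$ and
$J_l=\{\bj:\bj\notin S,\ \bj+\bj_l\notin S\}$. This gives $H_m^{\#(t)}$, which is
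$H_m$ without the interaction monomials that involve a mode in $S$. We put
$H_m^\#:=H_m^{\#(1)}$ and $H_0^\#:=T$. To define $H^\#_M$, fix any further pair
$\pm\bj_{M+1}$, with $\phi_{M+1}=0$.
\end{itemize}

\noindent\textbf{Notation}
\begin{enumerate}
\item Constants $C$, and those implicit in $\mathcal O(\cdot)$, depend only on
$d$, $L$ and $\phi$. They do not depend on $N$ or on the sets $J_l$.
\item $\eta$ is the normalized state with all particles in the zero mode.
\item $\Delta_0:=(2\pi/L)^2$, $\nu:=\cN+1$ and $b:=1+\sum_{l=1}^M\phi_l$.
\item $\one(\cdot)$ denotes a spectral projection. Inequalities between
operators are meant as quadratic forms.
\item The index $m$ replaces the string $\bj_1,\dots,\bj_m$ of \cite{Pi3}.
\end{enumerate}

\section{The quadratic Hamiltonian: Review of its properties}\label{s2}

Let $\cF_+$ be the Fock space of the nonzero modes, with vacuum $\Omega$. By
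forgetting the occupation number of the zero mode, we identify $\cF^N$ with the
range of $\Pi:=\one(\cN\le N)$ in $\cF_+$. Then $\eta=\Omega$ and, for
$\bj\neq\bz$,
\begin{equation}\label{subst}
a_\bj^*a_\bz=a_\bj^*\sqrt{N-\cN},\qquad a_\bz^*a_\bj=\sqrt{N-\cN}\,a_\bj .
\end{equation}
On $\cF_+$ consider the $N$-independent operator
\[
\bH_m:=T+\bU,\qquad \bU:=\sum_{l=1}^m\phi_l(\bA_l^*\bA_l-1),\qquad
\bA_l:=a_{\bj_l}^*+a_{-\bj_l}.
\]
Define $\alpha_l\in(0,1)$ by $\alpha_l+\alpha_l^{-1}=2+2k_l^2/\phi_l$, and set
\[
e_l:=\frac{\phi_l}{2}(\alpha_l^{-1}-\alpha_l)=\sqrt{k_l^4+2\phi_lk_l^2},\qquad
E_l^{Bog}:=-\phi_l\alpha_l=e_l-k_l^2-\phi_l .
\]
Since $k_l^2=\phi_l(1-\alpha_l)^2/(2\alpha_l)$, we have
\begin{equation}\label{alpha}
(1-\alpha_l^2)\,e_l=(1+\alpha_l)^2k_l^2\ge\Delta_0 .
\end{equation}

For $l\le m$ put
$c_{\pm\bj_l}:=(1-\alpha_l^2)^{-1/2}(a_{\pm\bj_l}+\alpha_la^*_{\mp\bj_l})$ and
$\omega_{\pm\bj_l}:=e_l$. For the other nonzero modes put $c_\bj:=a_\bj$ and
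$\omega_\bj:=k_\bj^2$. This is the usual Bogoliubov transformation, so the
$c_\bj$ are unitarily equivalent to the $a_\bj$. Multiplying out gives
\begin{equation}\label{diag}
\bH_m=\bE_m+\sum_{\bj\neq\bz}\omega_\bj c_\bj^*c_\bj,\qquad
\bE_m:=\sum_{l=1}^mE_l^{Bog},
\end{equation}
which fixes the self-adjoint realization of $\bH_m$. It has compact resolvent, a
simple lowest eigenvalue $\bE_m\in(1-b,0)$, and a gap of at least $\Delta_0$.
The ground state, annihilated by all $c_\bj$, is
\[
\Psi_m:=\varphi_1\otimes\dots\otimes\varphi_m\otimes(\text{vacuum}),\qquad
\varphi_l:=\sum_{n\ge0}(-\alpha_l)^n|n,n\rangle,
\]
where $|n,n\rangle$ is the normalized state with $n$ particles in each of the
modes $\pm\bj_l$. We set $\Psi_0:=\Omega$, and denote by $\bP_m$ the orthogonal
projection onto $\Psi_m$. Finally, we introduce the bounded operator
\[
F_m:=\min\{\bH_m-\bE_m,\ e_m\}\ge0 .
\]

\begin{lemma}\label{quad}
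Let $1\le m\le M$.
\begin{enumerate}
\item[(a)] $D(\bH_m)\subset D(T)$, and $\nu(\bH_m+b)^{-1}$ is bounded.
\item[(b)] If $u\perp\Psi_{m-1}$, then $\langle u,F_mu\rangle\ge\Delta_0\|u\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\cN_c:=\sum c_\bj^*c_\bj$. It commutes with $\bH_m$, and
$\Delta_0\cN_c\le\bH_m-\bE_m$. The difference $\cN-\cN_c$ is a polynomial of
degree two in finitely many $c_\bj,c_\bj^*$. Hence
$\|\nu u\|\le C\|(\cN_c+1)u\|\le C\|(\bH_m+b)u\|$ for finite combinations $u$ of
eigenvectors. As $\bU$ is $\nu$-bounded and $T$ is closed, this bound and the
identity $\bH_m=T+\bU$ extend to $D(\bH_m)$.

(b) Let $P'$ project onto the vectors annihilated by all $c_\bj$ with
$\bj\ne\pm\bj_m$. By \eqref{diag},
\[
F_m\ge\Delta_0(1-P')+e_m(P'-\bP_m).
\]
The range of $P'$ is a copy of the Fock space of the modes $\pm\bj_m$. In it
$\Psi_{m-1}$ corresponds to $|0,0\rangle$ and $\Psi_m$ to $\varphi_m$. Now $P'u$
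is orthogonal to $|0,0\rangle$, and
$\|\varphi_m-|0,0\rangle\|=\alpha_m\|\varphi_m\|$. Therefore
$\|\bP_mu\|\le\alpha_m\|P'u\|$, and \eqref{alpha} gives the claim.
\end{proof}

\section{Ground state of $H$: Description of the Feshbach flows}\label{s3}

We recall the construction of \cite{Pi3}, formally for the moment. It starts from
$\psi_0^\#:=\eta$ and $z_0^\#:=0$. At stage $m$ one is given a ground state
$\chi:=\psi^\#_{m-1}$ of $H^\#_{m-1}$, with energy $z^\#_{m-1}$ and with
$n_m\chi=0$. One then runs the following flow on $\cF^N$, for $K=H_m$ and for
$K=H_m^\#$.

Fix an integer $\bar r\ge1$ and define the projections
\[
Q_0:=\one(n_m=0),\qquad Q_{\bar r}:=\one(n_m\ge2\bar r-1),
\]
\[
Q_r:=\one(2r-1\le n_m\le2r)\quad\text{for }1\le r<\bar r .
\]
In \cite{Pi3}, $2\bar r=\lfloor N^{1/16}\rfloor$, and level $r$ carries the
label $i=N-2r$. Put $K_{r,r'}:=Q_rKQ_{r'}$. The off-diagonal blocks are bounded.
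They vanish for $|r-r'|\ge2$, because $K$ changes $n_m$ by at most two.

For real $w$, the Feshbach map removes the levels $\bar r,\dots,1$ from $K-w$ in
turn. Starting from $\Gamma_{\bar r}:=0$, it produces
\begin{equation}\label{flow}
D_r:=K_{r,r}-w-\Gamma_r,\qquad \Gamma_{r-1}:=K_{r-1,r}D_r^{-1}K_{r,r-1},
\end{equation}
where $D_r$ acts on the range of $Q_r$. The Feshbach Hamiltonian
$\mathscr K^{(N-2r)}(w)$ is the compression of $K-w$ to the levels below $r$,
minus $\Gamma_{r-1}$. In particular $\mathscr K^{(N-2)}(w)=D_0$. The inverses
are expanded as
\begin{equation}\label{neumann}
D_r^{-1}=\sum_{n\ge0}R_r(\Gamma_rR_r)^n,\qquad R_r:=(K_{r,r}-w)^{-1}
\qquad(1\le r\le\bar r).
\end{equation}
The last step uses the orthogonal projection $P$ onto $\chi$, its complement
$\bar P:=Q_0-P$, and the operator $\bar D:=\bar PD_0\bar P$ on the range of
$\bar P$. It yields
\begin{equation}\label{last}
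\mathscr K^{(N)}(w):=PD_0P-PD_0\bar P\,\bar D^{-1}\bar PD_0P=:f(w)P .
\end{equation}
We call the flow \emph{well defined at $w$} if all the inverses in
\eqref{flow}--\eqref{last} exist as bounded operators and the series
\eqref{neumann} converge in norm. In that case we set
\begin{equation}\label{vector}
\psi(w):=\sum_{r=0}^{\bar r}
\big(-D_r^{-1}K_{r,r-1}\big)\cdots\big(-D_1^{-1}K_{1,0}\big)
\big(\chi-\bar D^{-1}\bar PD_0\chi\big),
\end{equation}
where the product of the $r$ operators is the identity for $r=0$. The ground
state energy of $K$ is to be found from $f(w)=0$, and the ground state from
\eqref{vector}.

\section{Rigorous construction of the ground state}\label{s4}

\subsection{Comparison of the resolvents}

Throughout this subsection $K=T+U$ is admissible of order $m$. We extend $U$ by
zero on the orthogonal complement of $\cF^N$, so that $K$ and $\bH_m$ both act
on $\cF_+$.

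\begin{lemma}\label{diff}
For all $N\ge1$,
\[
K+b\ge T+1,\qquad \big\|\nu^{-1/2}(U-\bU)\nu^{-1}\big\|\le CN^{-1/2}.
\]
\end{lemma}

\begin{proof}
We have $U=\sum_{l\le m}\phi_l(A_l^*A_l-B_l)$, where $A_l:=N^{-1/2}\rho_l$ and
$B_l:=N^{-1}\sum_{\bj\in J_l}a_\bj^*a_\bj$ are also extended by zero. Let
$s:=\max\{1-\cN/N,0\}^{1/2}$. Since $\bz\in J_l$, we have $s^2\le B_l\le1$. The
first claim follows from $B_l\le 1$.

By \eqref{subst},
\begin{equation}\label{A}
A_l=a_{\bj_l}^*s+s\,a_{-\bj_l}+N^{-1/2}\sigma_l\Pi,\qquad
\sigma_l:=\sum_{\bj\in J_l\setminus\{\bz,-\bj_l\}}a^*_{\bj+\bj_l}a_\bj .
\end{equation}
Put $\Pi_n:=\one(\cN=n)$. The operator $\sigma_l$ is the second quantization of
a contraction, so it commutes with $\cN$ and $\|\sigma_l\Pi_n\|\le n$. Moreover
\[
0\le1-s\le1-s^2=\min\{1,\cN/N\}\le(\cN/N)^{1/2}.
\]
Estimating the terms in \eqref{A} one by one, and using $\cN\Pi\le N$, we get
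\[
\|A_l\Pi_n\|,\ \|\bA_l\Pi_n\|\le3(n+1)^{1/2},\qquad
\|(A_l-\bA_l)\Pi_n\|\le3N^{-1/2}(n+1).
\]
The adjoints obey the same bounds, and all these operators change $\cN$ by at
most one. Also $\|(1-B_l)\Pi_n\|\le(n/N)^{1/2}$. From
\[
U-\bU=\sum_{l\le m}\phi_l\big[A_l^*(A_l-\bA_l)+(A_l-\bA_l)^*\bA_l+1-B_l\big]
\]
we obtain $\|(U-\bU)\Pi_n\|\le CN^{-1/2}(n+1)^{3/2}$. Finally, $U-\bU$ is a sum
of five parts, each shifting $\cN$ by a fixed amount between $-2$ and $2$. The
weighted norm of each part is the supremum of its weighted norms on the sectors
$\cN=n$, which proves the second claim.
\end{proof}

\begin{proposition}\label{res}
Let $G:=(K+b)^{-1}$ and $\bG:=(\bH_m+b)^{-1}$. For all $N\ge1$,
\[
\big\|\nu^{1/2}(G-\bG)\big\|\le CN^{-1/2}.
\]
\end{proposition}

\begin{proof}
Since $D(\bH_m)\subset D(K)$, the second resolvent identity gives
\[
\nu^{1/2}(G-\bG)=\big[\nu^{1/2}G\nu^{1/2}\big]\,
\big[\nu^{-1/2}(\bU-U)\nu^{-1}\big]\,\big[\nu\bG\big].
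\]
The first factor is bounded uniformly in $N$, because
$K+b\ge T+1\ge\min\{1,\Delta_0\}\,\nu$. The second is $\mathcal O(N^{-1/2})$ by
Lemma \ref{diff}. The third is bounded by Lemma \ref{quad}(a).
\end{proof}

The uneven splitting is what makes this work. The unknown resolvent $G$ has to
absorb only half a power of $\nu$ on each side, and the form bound provides
that. The full power falls on the explicit resolvent $\bG$.

\begin{corollary}\label{spec}
\begin{enumerate}
\item[(a)] For all $N\ge1$, $K\ge\bE_m+F_m-CN^{-1/2}$.
\item[(b)] For large $N$, the lowest eigenvalue $z_K$ of $K$ on $\cF^N$ is
simple, and the gap above it is at least $\Delta_0-CN^{-1/2}$. If $P_K$ is its
eigenprojection, then
\[
|z_K-\bE_m|+\|P_K-\bP_m\|\le CN^{-1/2}.
\]
\item[(c)] For large $N$, $\|\nu P_K\|\le C$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\delta=CN^{-1/2}$ be the bound in Proposition \ref{res}. Then
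$\|G-\bG\|\le\delta$.

(a) We have $0<G\le\bG+\delta$, and inversion reverses operator inequalities.
Hence $K+b\ge g(\bH_m+b)$, where $g(x):=x/(1+\delta x)$. The function $g$ is
increasing and $g(x)\ge x-\delta x^2$. Thus
$g(x)\ge\min\{x,\mu\}-\delta\mu^2$ for $x,\mu>0$. Take $\mu=\bE_m+b+e_m$.

(b) By the min-max principle for $G$ and $\bG$, the two lowest eigenvalues of $K$
on $\cF_+$ are within $C\delta$ of those of $\bH_m$. For large $N$ the lowest one
is therefore simple and negative. Its normalized eigenvector $\psi$ lies in
$\cF^N$, since $K=T\ge0$ on the complement. Next,
$\|(\bG-(z_K+b)^{-1})\psi\|\le\delta$, and $(z_K+b)^{-1}$ stays at a fixed
distance from the spectrum of $\bG$ on $\Psi_m^\perp$. Hence
$\|P_K-\bP_m\|=\|(1-\bP_m)\psi\|\le C\delta$.

(c) Since $\psi=(z_K+b)\Pi G\psi$ and $\nu\Pi\le N+1$,
\[
\|\nu\psi\|\le b\,\Big(\|\nu\bG\|+\sqrt{N+1}\,\|\nu^{1/2}(G-\bG)\|\Big)\le C.
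\qedhere
\]
\end{proof}

\subsection{All steps of the Feshbach flow at once}

From now on $K$ acts on $\cF^N$ again. The next lemma applies the familiar
variational description of Schur complements to the flow of Section \ref{s3}.

\begin{lemma}\label{schur}
Let $0\neq\chi\in D(T)$ satisfy $Q_0\chi=\chi$. Suppose that
\begin{equation}\label{pinned}
\langle u,Ku\rangle\ge\lambda\|u\|^2\qquad\text{for all }u\in D(T)
\text{ with }u\perp\chi .
\end{equation}
Then the flow is well defined at every $w<\lambda$. If the ground state energy
$z_K$ is smaller than $\lambda$, then it is the only zero of $f$ in
$(-\infty,\lambda)$, and $\psi(z_K)$ is a ground state lying in
$\chi+\chi^\perp$.
\end{lemma}

\begin{proof}
We show by downward induction that $D_r\ge\lambda-w$ for $r\ge1$, and then that
$\bar D\ge\lambda-w$. Let $0\le r\le\bar r$, and suppose that
$D_{r'}\ge\lambda-w$ for all $r'>r$. For $u\in D(T)$ write $u_{r'}:=Q_{r'}u$ and
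$v:=u_0+\dots+u_r$. Completing the square in $u_{\bar r},\dots,u_{r+1}$, in this
order, gives
\begin{equation}\label{squares}
\langle u,(K-w)u\rangle=\langle v,(K-w-\Gamma_r)v\rangle
+\sum_{r'>r}\big\|D_{r'}^{1/2}\big(u_{r'}+D_{r'}^{-1}K_{r',r'-1}u_{r'-1}\big)\big\|^2 .
\end{equation}
Take $v\in D(T)$ in the range of $Q_r$ if $r\ge1$, and in the range of $\bar P$
if $r=0$. Choose $u_{r+1},\dots,u_{\bar r}$ so that all the squares vanish. Then
$u\perp\chi$ and $\|u\|\ge\|v\|$, so \eqref{pinned} gives
$\langle v,D_rv\rangle\ge(\lambda-w)\|v\|^2$. This completes the induction.

Each $\Gamma_r$ is bounded and nonnegative, and
$K_{r,r}-w\ge\Gamma_r+\lambda-w$ for $r\ge1$. Hence $R_r$ exists and
\[
\big\|R_r^{1/2}\Gamma_rR_r^{1/2}\big\|\le
\frac{\|\Gamma_r\|}{\|\Gamma_r\|+\lambda-w}<1 .
\]
So the series \eqref{neumann} converge, and the flow is well defined.

Now use \eqref{squares} with $r=0$ and $v=\chi+y$, $y=\bar Py$, and complete the
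square in $y$. This shows that
\[
\|\chi\|^2f(w)=\min\big\{\langle u,(K-w)u\rangle:\ u\in(\chi+\chi^\perp)\cap D(T)\big\},
\]
and that $\psi(w)$ is the unique minimizer. Using $\psi(w)$ as a trial vector at
$w'>w$, we see that $f$ is strictly decreasing. If $z_K<\lambda$, then by
\eqref{pinned} a ground state is not orthogonal to $\chi$. A multiple of it
therefore lies in $\chi+\chi^\perp$. Since $K-z_K\ge0$, this multiple is the
minimizer at $w=z_K$, and $f(z_K)=0$.
\end{proof}

\subsection{The main theorem and the expansion}

The five properties below are numbered as in the theorem of
\cite[Section 4.2]{Pi3}. Property 1 gives the flows, and Properties 2 and 3 give
the ground states and the gap. Properties 4 and 5 served in \cite{Pi3} to close
an induction in $m$. We do not need them for that purpose, but they follow in a
few lines.

\begin{theorem}\label{main}
Let $\phi$ be as in Definition \ref{pot}. There are $C$ and $N_0$ such that the
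following hold for $N\ge N_0$, $1\le m\le M$ and every $\bar r\ge1$.
\begin{enumerate}
\item For $K=H_m$ and for $K=H_m^\#$, the flow with $\chi=\psi^\#_{m-1}$ is well
defined at $w=z^\#_{m-1}+z$ whenever
\begin{equation}\label{range}
z\le z_m+\Delta_0-CN^{-1/2}.
\end{equation}
\item For $K=H_m$, the equation $f(z^\#_{m-1}+z)=0$ has exactly one solution
$z^{(m)}$ in the range \eqref{range}, and $|z^{(m)}-z_m|\le CN^{-1/2}$. The
ground state energy of $H_m$ is $z^\#_{m-1}+z^{(m)}$. It is nondegenerate, with
eigenvector $\psi_m:=\psi(z^\#_{m-1}+z^{(m)})$ given by \eqref{vector}.
\item (a) The same holds for $K=H^\#_m$. We denote the resulting energy and
vector by $z_m^\#$ and $\psi_m^\#$.

(b) We have $n_{m+1}\psi_m^\#=0$. The restriction of $H_m^\#-k^2_{m+1}n_{m+1}$
to the kernel of $n_{m+1}$ has ground state $\psi_m^\#$, ground state energy
$z_m^\#$, and a gap of at least $\Delta_0-CN^{-1/2}$.
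\item For $1\le t\le M-m$,
\[
H_m^{\#(t)}-\sum_{l=m+1}^{m+t}k_l^2n_l\ \ge\ z_m^\#-CN^{-1/2}.
\]
\item $\langle\psi^\#_m,\cN^2\psi_m^\#\rangle\le C\|\psi_m^\#\|^2$ and
$|\langle\psi_m^\#,V_{m+1}\psi_m^\#\rangle|\le CN^{-1}\|\psi_m^\#\|^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Properties 1, 2 and 3.} Corollary \ref{spec} applies to all the
Hamiltonians of Section \ref{s11}. The operator $H_m^\#$ commutes with
$n_{m+1}$, so its nondegenerate ground state is an eigenvector of $n_{m+1}$.
This ground state is not orthogonal to $\Psi_m$, and $n_{m+1}\Psi_m=0$. Hence
the eigenvalue is zero. Together with the gap in Corollary \ref{spec}(b), this
proves 3(b). Applied to $m-1$, it also shows that a ground state $\chi$ of
$H_{m-1}^\#$ satisfies $Q_0\chi=\chi$. For $m=1$ we simply have
$\chi=\eta=\Psi_0$.

Let $u\in D(T)$ be a unit vector in $\cF^N$ orthogonal to $\chi$. Corollary
\ref{spec}(b) for $H^\#_{m-1}$ gives $\|\bP_{m-1}u\|\le CN^{-1/2}$; for $m=1$
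this norm is zero. Since $F_m$ is bounded, Lemma \ref{quad}(b) applied to
$(1-\bP_{m-1})u$ gives $\langle u,F_mu\rangle\ge\Delta_0-CN^{-1/2}$. By Corollary
\ref{spec}(a), both $H_m$ and $H_m^\#$ therefore satisfy \eqref{pinned} with
\[
\lambda=\bE_m+\Delta_0-CN^{-1/2}.
\]
By Corollary \ref{spec}(b), their ground state energies and the number
$z^\#_{m-1}+z_m$ all equal $\bE_m+\mathcal O(N^{-1/2})$. Lemma \ref{schur} now
gives 1, 2 and 3(a).

\emph{Property 4.} The operator commutes with the occupation numbers of the
modes $\pm\bj_{m+1},\dots,\pm\bj_{m+t}$. Fix these numbers, and let $N-n$ be
their sum. What remains is $T+N^{-1}\mathcal V$ on a subspace of $\cF^n$, where
$\mathcal V:=\sum_{l\le m}\phi_l\wick{\rho_l^*\rho_l}$. For $n\ge1$, Corollary
\ref{spec}(a) with $n$ particles and the inequality $\bE_m<0$ give
\[
T+\frac{\mathcal V}{N}\ge\frac nN\Big(T+\frac{\mathcal V}{n}\Big)
\ge\frac nN\big(\bE_m-Cn^{-1/2}\big)\ge\bE_m-CN^{-1/2}.
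\]
For $n=0$ the operator vanishes and the bound is trivial. It remains to recall
that $z_m^\#=\bE_m+\mathcal O(N^{-1/2})$.

\emph{Property 5.} The first bound is Corollary \ref{spec}(c). Let $\sigma$ be
the operator $\sigma_{m+1}$ of \eqref{A} with $J_{m+1}=\mathbb Z^d$. Then
$V_{m+1}$ is the sum of $\phi_{m+1}N^{-1}\wick{\sigma^*\sigma}$ and of normal
ordered monomials that contain an operator of the modes $\pm\bj_{m+1}$. These
monomials have zero expectation in $\psi_m^\#$, by 3(b). Since
$-\cN\le\wick{\sigma^*\sigma}\le\cN^2$, the second bound follows from the first.
\end{proof}

\begin{remark}
Theorem \ref{main} contains the theorem of \cite{Pi3}. There the range of $z$ is
a half-line whose endpoint lies, for large $N$, between $z_m$ plus a positive
constant and $z_m+\Delta_0/2$. It is thus contained in \eqref{range} and
contains $z^{(m)}$. The gap asserted there is at most $\Delta_0/2$, and the
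errors in Properties 2 and 4 are of order $(\ln N)^{-1/4}$ and $(\ln N)^{-1/8}$.
As in \cite{Pi3}, our constants depend on the box. We make no claim about the
fixed density results of \cite{Pi1}.
\end{remark}

We conclude with the expansion in the bare operators \eqref{bare}. For an
integer $q\ge0$ set
\[
X_l:=-\frac{1}{\hat H_l^0-E_l^{Bog}}\,(W_l+W_l^*),\qquad
\Sigma_l:=\sum_{n=0}^q\big(\one(n_l\ge1)X_l\big)^n .
\]

\begin{corollary}\label{expansion}
There is $\theta<1$ such that, for $N\ge N_0$, $1\le m\le M$ and $q\ge0$,
\begin{equation}\label{final}
\big\|\psi_m-\Sigma_m\cdots\Sigma_1\eta\big\|\le C\big(\theta^q+N^{-1/2}\big)+C_qN^{-1},
\end{equation}
with $C_q$ independent of $N$. The same bound holds for $\psi_m^\#$. It also
holds with each $\Sigma_l$ replaced by $p_l(X_l)$, for polynomials $p_l$ that
depend on $q$ but not on $N$.

In particular, for every $\zeta>0$ there are $N_\zeta$ and a finite sum of finite
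products of the operators $W_l+W_l^*$ and $(\hat H_l^0-E_l^{Bog})^{-1}$, applied
to $\eta$, that is within $\zeta$ of $\psi_m$ for all $N>N_\zeta$.
\end{corollary}

\begin{proof}
Let $K$ be $H_m$ or $H_m^\#$, and let $\chi=\psi^\#_{m-1}$. The ground state that
lies in $\chi+\chi^\perp$ is
\[
\|\chi\|^2\,\frac{P_K\chi}{\|P_K\chi\|^2}.
\]
Since $\Psi_m\in\Psi_{m-1}+\Psi_{m-1}^\perp$, the same formula gives $\Psi_m$ in
terms of $\bP_m$ and $\Psi_{m-1}$. The vector $\bP_m\Psi_{m-1}$ is nonzero and
independent of $N$. Starting from $\psi_0^\#=\Psi_0$, Corollary \ref{spec}(b)
therefore gives, successively for $m=1,\dots,M$,
\[
\|\psi_m-\Psi_m\|+\|\psi^\#_m-\Psi_m\|\le CN^{-1/2}.
\]

Let $\bX_l$ and $\Sigma_l^\infty$ be obtained from $X_l$ and $\Sigma_l$ by
replacing $a_\bz$ and $a_\bz^*$ with $\sqrt N$. They act only on the modes
$\pm\bj_l$. Thus $\Sigma_m^\infty\cdots\Sigma_1^\infty\Omega$ is a tensor
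product. By Lemma \ref{series} in the Appendix, it is within $C\theta^q$ of
$\Psi_m$, and it equals $p_m(\bX_m)\cdots p_1(\bX_1)\Omega$.

These expressions, and their counterparts at finite $N$, involve only the
finitely many occupation number states with at most $2qm$ excited particles, all
in the modes $\pm\bj_1,\dots,\pm\bj_m$. On these states
$a_\bz^*a_\bz\ge N-2qm$, and all denominators are at least $|E_l^{Bog}|>0$. Hence
the matrix elements of $X_l$ and $\bX_l$ differ by at most $C_q/N$. This proves
\eqref{final} and its variants. For the last statement choose first $q$ and
then $N_\zeta$.
\end{proof}

If $X_l$ is split into its $W_l$ and $W_l^*$ parts, each projection in
$\Sigma_m\cdots\Sigma_1\eta$ acts as $0$ or $1$. This vector is therefore itself
a finite sum of products of bare operators applied to $\eta$, with coefficients
$\pm1$.

\section{Appendix}

We work in the Fock space of one pair of modes $\pm\bj_l$, with vacuum
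$\Omega=|0,0\rangle$. Set $\bar Q:=1-|\Omega\rangle\langle\Omega|$ and
\[
Z:=\big[(k_l^2+\phi_l)n_l-E_l^{Bog}\big]^{1/2},\qquad
I:=\phi_l\big(a_{\bj_l}a_{-\bj_l}+a^*_{\bj_l}a^*_{-\bj_l}\big),
\]
so that $\bX_l=-Z^{-2}I$. The series below is the Brillouin--Wigner series; see
\cite{LS} for a general discussion of its convergence. The sign change in the
proof is the one commonly used for the Jacobi iteration with two-cyclic
matrices.

\begin{lemma}\label{series}
There is $\theta<1$ such that, for all $q\ge0$,
\[
\Big\|\varphi_l-\sum_{n=0}^q(\bar Q\bX_l)^n\Omega\Big\|\le C\theta^q .
\]
The sum equals $p_l(\bX_l)\Omega$ for a polynomial $p_l$ of degree at most $q$.
\end{lemma}

\begin{proof}
We have
\[
Z^2+I=k_l^2n_l+\phi_l(\bA_l^*\bA_l-1)-E_l^{Bog}\ge k_l^2n_l-\phi_l .
\]
On $\Omega^\perp$ we also have $Z^2+I\ge\Delta_0$, by Lemma \ref{quad}(b) with
$m=1$ after relabelling. A convex combination of these two bounds shows that
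$Z^2+I\ge(1-\theta)Z^2$ on $\Omega^\perp$, for some $\theta\in(0,1)$. In other
words, the bounded self-adjoint operator $Y:=-\bar QZ^{-1}IZ^{-1}\bar Q$
satisfies $Y\le\theta$. Conjugation by the unitary $e^{i\pi n_l/2}$ turns $Y$
into $-Y$. Hence $\|Y\|\le\theta$.

The eigenvalue equation $(Z^2+I)\varphi_l=0$ reads $\varphi_l=\bX_l\varphi_l$. It
follows that $\varphi_l=\Omega+\bar Q\bX_l\varphi_l$, and by iteration
\[
\varphi_l-\sum_{n=0}^q(\bar Q\bX_l)^n\Omega=(\bar Q\bX_l)^q\bar Q\varphi_l
=Z^{-1}Y^qZ\bar Q\varphi_l .
\]
Since $Z^{-1}$ is bounded and $\varphi_l\in D(Z)$, the norm of the right side is
at most $C\theta^q$. The last statement follows by induction from
$\bar Q\bX_lv=\bX_lv-\langle\Omega,\bX_lv\rangle\Omega$.
\end{proof}

\begin{thebibliography}{LNSS}

\bibitem[BFS]{BFS} V. Bach, J. Fr\"ohlich, I. M. Sigal,
\emph{Renormalization group analysis of spectral problems in quantum field
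theory}, Adv. Math. 137 (1998), 205--298.

\bibitem[Bo]{Bo} N. N. Bogoliubov, \emph{On the theory of superfluidity},
J. Phys. (USSR) 11 (1947), 23--32.

\bibitem[BPS]{BPS} L. Bo{\ss}mann, S. Petrat, R. Seiringer,
\emph{Asymptotic expansion of low-energy excitations for weakly interacting
bosons}, Forum Math. Sigma 9 (2021), e28; arXiv:2006.09825.

\bibitem[GS]{GS} P. Grech, R. Seiringer, \emph{The excitation spectrum for
weakly interacting bosons in a trap}, Commun. Math. Phys. 322 (2013), 559--591.

\bibitem[LNSS]{LNSS} M. Lewin, P. T. Nam, S. Serfaty, J. P. Solovej,
\emph{Bogoliubov spectrum of interacting Bose gases}, Comm. Pure Appl. Math. 68
(2015), 413--471.

\bibitem[LS]{LS} Z. Li, N. A. Smirnova, \emph{Converging many-body perturbation
theory for ab initio nuclear structure: I. Brillouin--Wigner perturbation series
for closed-shell nuclei}, arXiv:2306.13629.

\bibitem[NN]{NN} P. T. Nam, M. Napi\'orkowski, \emph{Two-term expansion of the
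ground state one-body density matrix of a mean-field Bose gas},
arXiv:2010.03595.

\bibitem[Pi1]{Pi1} A. Pizzo, \emph{Bose particles in a box I. A convergent
expansion of the ground state of a three-modes Bogoliubov Hamiltonian},
arXiv:1511.07022.

\bibitem[Pi2]{Pi2} A. Pizzo, \emph{Bose particles in a box II. A convergent
expansion of the ground state of the Bogoliubov Hamiltonian in the mean field
limiting regime}, arXiv:1511.07025.

\bibitem[Pi3]{Pi3} A. Pizzo, \emph{Bose particles in a box III. A convergent
expansion of the ground state of the Hamiltonian in the mean field limiting
regime}, arXiv:1511.07026, version dated 11/05/2016.

\bibitem[Se]{Se} R. Seiringer, \emph{The excitation spectrum for weakly
interacting bosons}, Commun. Math. Phys. 306 (2011), 565--578.

\end{thebibliography}

\end{document}
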